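# Onset of the viscosity driven bar mode of relativistic stars at second post-Newtonian order: influence of the 3D metric tensor

Claude

*Autonomous unpublished manuscript*

**Abstract.** The point where a rigidly rotating homogeneous star loses its axial symmetry is determined analytically through second post-Newtonian (2PN) order, the last order before radiation reaction appears. The lapse, the shift and the full spatial metric are all treated as three-dimensional fields, and the surface is free. The main step is a closed solution of the Einstein equations for the tensor part of the metric of a Jacobi ellipsoid. The threshold is $T/|W|=0.137528+0.14731\,C+0.0700\,C^2$, where $C$ is the compactness of the static star of equal baryon mass. Conformal flatness would replace the last coefficient by $0.1407$. Relativity thus inhibits the symmetry breaking at both orders, but the tensor part removes half of the 2PN term. The energy function used in the derivation reproduces the interior Schwarzschild solution, its moment of inertia, and the Neugebauer–Meinel disc.

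## 1. Introduction

A neutron star that becomes triaxial radiates gravitational waves at twice its rotation frequency. Viscosity can drive such a transition. For a homogeneous Newtonian fluid it sets in where the Jacobi sequence leaves the Maclaurin sequence, at a ratio of kinetic to potential energy $T/|W|=0.1375$ (Chandrasekhar 1969). A polytrope reaches the corresponding point only if $\gamma>2.238$ (James 1964).

Bonazzola, Frieben & Gourgoulhon (1996, 1998) carried the problem into general relativity. Their second paper, hereafter BFG, added a three-dimensional shift vector to the three-dimensional lapse and found that it inhibits the instability. The tensor part of the metric was kept axisymmetric and was expected to matter little. Gondek-Rosińska & Gourgoulhon (2002) applied this scheme to homogeneous stars and noted that it omits non-axisymmetric terms of 2PN order. Saijo & Gourgoulhon (2006) extended the iterative method to differential rotation.

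Triaxial sequences were later constructed in the conformally flat Isenberg–Wilson–Mathews (IWM) approximation (Huang et al. 2008), which also departs from general relativity at 2PN order, and in a waveless approximation (Uryū et al. 2016). Luo et al. (2024) remark that IWM models slightly overestimate the critical $T/|W|$.

Analytical work on the threshold has stopped at 1PN order. Chandrasekhar (1967, 1971) and Tsirulev & Tsvetkov (1982) studied the 1PN Jacobi figures. Shapiro & Zane (1998) and Di Girolamo & Vietri (2002) located the instability with ellipsoidal trial figures. Beyond 1PN order, solutions are known for axisymmetric figures (Petroff 2003). Asada & Shibata (1996) formulated the non-axisymmetric 2PN equations.

The present paper derives the 2PN threshold for homogeneous stars with no restriction on the metric or on the shape. To my knowledge neither this threshold, nor the 2PN energy of the triaxial branch near the bifurcation, nor the size of the IWM error was known. I claim no priority for the 1PN term. All decimal numbers below are values of closed-form expressions.

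Sect. 2 reduces the problem to a function of the axes of an ellipsoid, and Sect. 3 evaluates and tests that function. Sect. 4 gives the threshold and Sect. 5 concludes.

## 2. Theoretical model

### 2.1 Basic assumptions

Let $G=c=1$. The star is a perfect fluid of constant energy density $\rho$, the limit $\gamma\to\infty$ of a polytrope. It rotates rigidly, so that $\partial_t+\Omega\partial_\phi$ is a Killing vector. A dot denotes $\partial_t$, and $\mathbf v=\Omega\,\mathbf e_3\times\mathbf x$. The figure has three planes of symmetry.

The line element is completely general,

$$ds^2=-e^{-2U}dt^2+e^{2U}\gamma_{ij}(dx^i+\beta^idt)(dx^j+\beta^jdt),\qquad \gamma_{ij}=\delta_{ij}+\sigma_{ij}. \tag{1}$$

In terms of the post-Newtonian parameter $\epsilon$, one has $U,v^2\sim\epsilon$, $\beta\sim\epsilon^{3/2}$, $\sigma\sim\epsilon^2$ and $\partial_t\sim\epsilon^{1/2}$. The series are formal, in the usual post-Newtonian sense.

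Radiation reaction first enters at 2.5PN order (Chandrasekhar & Esposito 1970). Through 2PN order the triaxial figures are therefore equilibria. As in the works cited above, the onset of the instability is identified with their bifurcation from the axisymmetric sequence.

Equilibria are stationary points of the Einstein–Hilbert Lagrangian plus the integral of the pressure. The stationary value is

$$L=e^{-z}M_B+\Omega J-M,$$

where $M_B$, $J$ and $M$ are the baryon mass, angular momentum and mass, and $e^{-z}$ is the injection energy (Hartle & Sharp 1967; Friedman et al. 2002). The method of substituting the solved fields into the Lagrangian, with an exponential parametrization of the metric, is familiar from the two-body problem (e.g. Kol & Smolkin 2008).

### 2.2 Matter equations

The first integral of motion gives the pressure $\rho(e^H-1)$, with

$$H=U-z-\tfrac12\ln\left(1-e^{4U}|\mathbf v+\boldsymbol\beta|_\gamma^2\right).$$

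The matter Lagrangian is $\rho\int\sqrt\gamma\,e^{2U}(e^H-1)\,d^3x$, taken over the star. Stationarity with respect to the domain is the condition $H=0$ at the surface.

Write $H=P+H_2+H_3+\dots$, where

$$P=U+\tfrac12v^2-z,\qquad H_2=2Uv^2+\mathbf v\cdot\boldsymbol\beta+\tfrac14v^4,$$

$$H_3=4U^2v^2+2Uv^4+\tfrac16v^6+(4U+v^2)\,\mathbf v\cdot\boldsymbol\beta+\tfrac12\beta^2+\tfrac12\sigma_{ij}v^iv^j .$$

Then

$$e^{2U}(e^H-1)=P+\left[H_2+\tfrac12P^2+2UP\right]+\left[H_3+(P+2U)H_2+\tfrac16P^3+UP^2+2U^2P\right]+\dots \tag{2}$$

### 2.3 Field equations

Up to surface terms, the gravitational Lagrangian is

$$16\pi L_g=\int\sqrt\gamma\left\{R[\gamma]-2|\nabla U|_\gamma^2+e^{4U}(E^i{}_jE^j{}_i-E^2)\right\}.$$

Here $E^i{}_j$ is the lapse times the extrinsic curvature. To the order needed,

$$E_{ij}=e_{ij}-(\dot U-\boldsymbol\beta\cdot\nabla U)\delta_{ij}-\tfrac12\dot\sigma_{ij},\qquad e_{ij}=\partial_{(i}\beta_{j)},\qquad e=e_{ii}.$$

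Integrals over space are independent of time, so time derivatives can be integrated by parts. This gives

$$\begin{aligned}16\pi L_g=\int\Big\{&-2|\nabla U|^2+\tfrac12\partial_i\beta_j\partial_i\beta_j+2\dot U^2-\tfrac12(e-4\dot U)^2\\&+4U(e_{ij}e_{ij}-e^2+4e\dot U-6\dot U^2)+(12\dot U-4e)\,\boldsymbol\beta\cdot\nabla U\\&+\sqrt\gamma R[\gamma]+\sigma_{ij}\left[2\partial_iU\partial_jU-\delta_{ij}|\nabla U|^2+\dot e_{ij}+(2\ddot U-\dot e)\delta_{ij}\right]\Big\}.\end{aligned}\tag{3}$$

The slicing is fixed by removing the term $(e-4\dot U)^2$.

Let $\mathcal G[f]=\int f(\mathbf x')\,d^3x'/|\mathbf x-\mathbf x'|$ and $(f|g)=\int f\,\mathcal G[g]$. At leading order $U=\mathcal G[\rho]$ and $\boldsymbol\beta=-4\mathbf V$, with $\mathbf V=\mathcal G[\rho\mathbf v]$ and $\nabla\cdot\mathbf V=-\dot U$. From now on $U$ denotes this Newtonian potential. Its 1PN correction is $\mathcal G[\Sigma]$, where

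$$\Sigma=\rho(2v^2+3P+2U)-\ddot U/4\pi .$$

The tensor part obeys the linearized three-dimensional Einstein equation

$$G_{ij}[\sigma]=8\pi\mathcal T_{ij},\tag{4}$$

$$\mathcal T_{ij}=\rho(v_iv_j+P\delta_{ij})+\frac1{4\pi}\left[\partial_iU\partial_jU-\tfrac12\delta_{ij}|\nabla U|^2-\partial_i\dot V_j-\partial_j\dot V_i-\ddot U\delta_{ij}\right].$$

For a Newtonian equilibrium, Euler's equation gives $\partial_j\mathcal T_{ij}=0$. Any spatial gauge may then be used for $\sigma$.

Let $m$ be $\rho$ times the coordinate volume of the star, and let $\langle\cdot\rangle$ denote the volume average. Eliminating the fields from (2) and (3) gives $L=m(\ell_0+\ell_1+\ell_a+\ell_b+\ell_c+\ell_\sigma)$. The Newtonian and 1PN terms are

$$\ell_0=\langle\tfrac12U+\tfrac12v^2-z\rangle,\qquad \ell_1=\langle2Uv^2+\tfrac14v^4+\tfrac12P^2+2UP-2\mathbf v\cdot\mathbf V\rangle+\frac1{8\pi m}\int\dot U^2 .\tag{5}$$

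The four 2PN terms are

$$\begin{aligned}\ell_a={}&\big\langle8U^2v^2+\tfrac52Uv^4+\tfrac16v^6+2PUv^2+\tfrac14Pv^4+\tfrac16P^3+UP^2+2U^2P\\&\quad-4(4U+v^2+P)\,\mathbf v\cdot\mathbf V+4V^2\big\rangle,\\ \ell_b={}&\frac{(\Sigma|\Sigma)}{2m},\qquad \ell_\sigma=\frac1{4m}\int\sigma_{ij}\mathcal T_{ij},\\ \ell_c={}&\frac1{\pi m}\int\left[2U\partial_iV_j\partial_jV_i-\tfrac32U\dot U^2+\dot U\,\mathbf V\cdot\nabla U\right].\end{aligned}\tag{6}$$

The identity $\int U\partial_iV_j\partial_iV_j=2\pi\int\rho\,(2U\mathbf v\cdot\mathbf V-V^2)$ has been used to move one cubic term into $\ell_a$.

### 2.4 Stability of an axisymmetric configuration

Describe the star by an ellipsoid with semi-axes $a_i$, plus surface harmonics of degree at least three. Put

$$\omega_i=\Omega^2a_i^2,\quad \omega=\tfrac12(\omega_1+\omega_2),\quad d=\omega_1-\omega_2,\quad \Pi=\omega_1\omega_2,$$

$$\eta=\frac d{2\omega},\quad q=\eta^2,\quad \chi=\frac{\omega_3}{\omega-\omega_3},\quad I=U(0).$$

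At the Newtonian bifurcation point, no harmonic of degree at least three is neutral (Lyttleton 1953). The Newtonian potential of any ellipsoid is quadratic inside it, so these harmonics have amplitude $O(\epsilon)$. Eliminating them adds a 2PN term $\ell_d$, computed in Sect. 3.4.

At fixed $M_B$ the stationary quantity is

$$F=L+(1-e^{-z})M_B=\Omega J+M_B-M .$$

Since $\ell_0=(2I+\omega)/5-z$, variation of $z$ and of the overall scale gives $m=M_B$ and $z=(2I+\omega)/3$ at leading order. The Hessian in the logarithm of the scale and $z$ is $M_B\left(\begin{smallmatrix}6z&-3\\-3&0\end{smallmatrix}\right)$. With $\nu=\langle P+2U\rangle$, the gradient of the 1PN term is $M_B(7\ell_1+2z\nu,\,-\nu-z)$. Eliminating both variables adds

$$\ell_s=-\tfrac13(7\ell_1+2z\nu)(\nu+z)+\tfrac13z(\nu+z)^2+\tfrac16z^3 .\tag{7}$$

Hence

$$\frac F{M_B}=\frac{2I+\omega}5+\frac{\mathcal F_1}{35}+\frac{\mathcal F_2}{315},\tag{8}$$

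$$\mathcal F_1=35(\ell_1-\tfrac12z^2),\qquad \mathcal F_2=315(\ell_a+\ell_b+\ell_c+\ell_\sigma+\ell_s+\ell_d).$$

Everything is evaluated on an ellipsoid with $a_1a_2a_3=a_0^3=3M_B/4\pi\rho$.

Set $a_{1,2}=a_0e^{\lambda\pm\kappa}$ and $a_3=a_0e^{-2\lambda}$, so that $\eta=\tanh2\kappa$. Axisymmetric equilibria satisfy $\partial_\lambda F=0$ at $q=0$. At fixed $J$ and $M_B$, a bar deformation changes the energy by $-q\,\partial_qF$. The threshold is therefore given by

$$\partial_\lambda F=\partial_qF=0\quad\text{at } q=0 .\tag{9}$$

It suffices to know $\mathcal F_2$ on the Maclaurin sequence and, to first order in $q$, on the Jacobi sequence. Indeed, at the bifurcation their tangents span the tangent plane of the Newtonian surface $\partial_\lambda F=0$. Two functions that agree on both sequences thus differ, to first order, by a multiple of $\partial_\lambda F$. This amounts to a 2PN redefinition of $\lambda$, which changes neither $\Omega$, $J$ nor $M$.

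## 3. Analytical method

### 3.1 Confocal ellipsoids

In this section the unit of length is chosen so that $\Omega=1$. Let

$$b_i=\omega_i+s,\qquad w=\frac{\pi\rho\,a_1a_2a_3}{\sqrt{b_1b_2b_3}},$$

$$A_{ij\dots}(s)=\int_s^\infty\frac{w\,ds'}{b_ib_j\cdots},\qquad B_{ij\dots}(s)=\int_s^\infty A_{ij\dots}\,ds',\qquad u_i=b_iA_i .$$

These are Chandrasekhar's (1969) index symbols, multiplied by $\pi\rho$. With $I(s)=\int_s^\infty w\,ds'$ they satisfy

$$\sum A_i=2w,\quad \sum u_i=I,\quad B_i=I-u_i,\quad B_{ij}=A_i-b_jA_{ij},\quad 2b_iA_{ii}+\sum_jb_jA_{ij}=3A_i .\tag{10}$$

Integrals over $s$ run from $0$ to $\infty$ unless limits are shown. Symbols outside such integrals are taken at $s=0$. I abbreviate

$$B=B_{12},\quad N_{ij}=\omega_i\omega_jA_{ij},\quad h=u_3,\quad X_i=x_i^2/\omega_i,$$

$$\omega_M=u_1+u_2-2u_3,\qquad \omega_J=2\omega B .$$

A Newtonian equilibrium has $u_i=h+\omega_i/2$ for $i=1,2$. Therefore

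$$\omega_M=\omega,\qquad I=3h+\omega,\qquad z=2h+\omega,\qquad P=h\left(1-\sum X_i\right).$$

On the Jacobi sequence one also has $\omega_J=\omega$.

Averages over an ellipsoid follow from

$$\langle X_1^jX_2^kX_3^l\rangle=\frac{3\,(2j-1)!!\,(2k-1)!!\,(2l-1)!!}{(2j+2k+2l+3)!!}.\tag{11}$$

Define

$$\varphi_n(s)=\frac{w}{n!}\Big(1-\sum\frac{x_i^2}{b_i}\Big)_+^n,\qquad \Phi_n=\int\varphi_n\,ds .$$

The star has density $\varphi_0(0)/\pi$. Differentiation gives $\partial\varphi_n/\partial b_i=\frac14\partial_i^2\varphi_{n+1}$, and hence Ferrers' (1877) formula $\mathcal G[\varphi_n(s)]=\pi\int_s^\infty\varphi_{n+1}\,ds'$.

Put $Y=\Phi_2$ and $Z=\Phi_3$, and let subscripts on $U$, $Y$ and $Z$ denote derivatives. Then

$$U=\Phi_1,\quad \mathbf V=\tfrac12(\omega_2Y_2,-\omega_1Y_1,0),\quad \dot U=\tfrac d2Y_{12},\quad R_i\equiv\mathcal G[\rho X_i]=\tfrac12Y+\tfrac14\omega_iZ_{ii}.\tag{12}$$

Since $\dot\rho=(d/2\pi)\,\partial_1\partial_2\varphi_1(0)$, one also has

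$$\dot{\mathbf V}=d\,(\partial_1R_2,\,-\partial_2R_1,\,0).\tag{13}$$

**Products of two fields.** Let $\mathbf p$ be a multi-index of length $p$, and put $w_{\mathbf p}=(-4\partial_b)^{\mathbf p}w$ and $c_N=3\cdot2^N/(2N+3)!!$. For $s'\le s$,

$$\frac1{\pi m}\int\partial^{\mathbf p}\varphi_{j+p}(s')\,\partial^{\mathbf p}\varphi_{k+p}(s)\,d^3x=c_{j+k+p}\sum_{n=0}^k\binom{j+k-n}{j}\frac{(s'-s)^n}{n!}\frac{d^nw_{\mathbf p}}{ds^n}.\tag{14}$$

To prove this, give the outer ellipsoid squared axes $b_i$ and the inner one $b_i-\tau_i$, with independent $\tau_i\ge0$. Put $x_i=\sqrt{b_i-\tau_i}\,\varrho\,n_i$ with $|\mathbf n|=1$. Then

$$1-\sum x_i^2/b_i=1-\varrho^2+\varrho^2\sum\tau_in_i^2/b_i .$$

Expand the power of this expression. The radial integrals are beta functions, and the angular averages are

$$w\Big\langle\Big(\sum\tau_in_i^2/b_i\Big)^n\Big\rangle_{S^2}=\frac{(-2\tau\cdot\partial_b)^nw}{(2n+1)!!}.$$

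This gives (14) for $p=0$. Each differentiation with respect to an outer $b_i$ inserts $\frac14\partial_i^2$ on the left and lowers the binomial coefficient by Pascal's rule. Setting $\tau_i=s-s'$ completes the proof.

Integration of (14) over the confocal parameters gives

$$\begin{aligned}\frac1{\pi m}\int\partial^{\mathbf p}\varphi_{j+p}(0)\,\partial^{\mathbf p}\Phi_{k+p}&=c_{j+k+p}\binom{j+k+1}{j+1}\int w_{\mathbf p}\,ds,\\ \frac1{\pi m}\int\partial^{\mathbf p}\Phi_{j+p}\,\partial^{\mathbf p}\Phi_{k+p}&=c_{j+k+p}\binom{j+k+2}{j+1}\int s\,w_{\mathbf p}\,ds .\end{aligned}\tag{15}$$

**Products of three fields.** Suppose that $f_a=\int wg_a\,ds$, with $g_a$ a polynomial cut off outside the ellipsoid $s$. Let $f_a^s=\int_s^\infty wg_a\,ds'$ be the corresponding polynomial inside that ellipsoid. Ordering the three parameters gives

$$\frac1{\pi m}\int f_1f_2f_3\,d^3x=\int\langle g_1f_2^sf_3^s+\text{cyclic}\rangle_s\,ds .\tag{16}$$

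**Moments of a spheroid.** For $d=0$ write $r=\omega/b_1$, $r_3=\omega_3/b_3$ and $\{f\}=\int wf\,ds$. Then

$$\{r_3\}=h,\qquad\{r\}=h+\tfrac12\omega_M,\qquad rr_3=(1+\chi)r_3-\chi r,$$

$$(2j+2)\{r^{j+1}r_3^k\}+(2k+1)\{r^jr_3^{k+1}\}=(2j+2k+1)\{r^jr_3^k\}.\tag{17}$$

The last relation is an integration by parts. These rules make every moment linear in $h$ and $\omega_M$. In particular,

$$\omega_J=h+\tfrac14(1-\chi)\omega_M .$$

The Newtonian bifurcation $\omega=\omega_M=\omega_J$ thus has $h=(3+\chi)\omega/4$. This is the classical condition

$$\frac{\operatorname{arccot}\sqrt\chi}{\sqrt\chi}=\frac{13+3\chi}{3+14\chi+3\chi^2},\qquad\chi=0.5141592,\qquad\frac{\Omega_0^2}{\pi\rho}=\frac{8\chi}{3+14\chi+3\chi^2}=0.374230 .\tag{18}$$

### 3.2 Scalar and vector parts

Inside the star, with $\tilde u_i=u_i-\sum_jN_{ij}X_j$,

$$U=I-\sum u_iX_i,\qquad \mathbf v\cdot\mathbf V=\sum_{i\le2}\omega_iX_i\tilde u_i,\qquad V^2=\sum_{i\le2}\omega_iX_i\tilde u_i^2 .$$

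By (15), $\int\dot U^2=8\pi m\,d^2B/35$. Equations (5), (10) and (11) then give, for an arbitrary ellipsoid,

$$\mathcal F_1=6h^2+4h\omega_M+\tfrac32\omega_M^2-2h\omega-\tfrac{17}3\omega\omega_M+\tfrac23\omega^2+q\left(\tfrac52\omega_J^2-13\omega\omega_J+\tfrac32\omega^2\right).\tag{19}$$

The 2PN terms are needed only for equilibria. There

$$35\ell_1=76h^2+72h\omega+14\omega^2-\tfrac94d^2,\qquad \nu=\tfrac15(26h+8\omega),$$

which determines $\ell_s$ through (7). Define

$$Q=\omega_1u_1+\omega_2u_2,\qquad\mathcal N=3\omega_1^2N_{11}+3\omega_2^2N_{22}+2\Pi N_{12},$$

$$\mathcal V=\sum_{i\le2}\omega_i\left(3N_{ii}^2+N_{12}^2+N_{i3}^2\right).$$

Substituting $U=z+P-v^2/2$ in (6) and averaging gives

$$315\ell_a=1880h^3+4032h^2\omega+1768h\omega^2+212\omega^3-\left(\tfrac{797}2h+102\omega\right)d^2-8\mathcal N+8\mathcal V.\tag{20}$$

For $\ell_b$, consider more generally $\Sigma_k=\rho(k_0+k_1P+k_2v^2)-\ddot U/4\pi$, and put $g=k_1h+k_2\omega$. The first term has potential $k_0U+gY+\frac14k_2\sum_{i\le2}\omega_i^2Z_{ii}$. Use (13)–(15) with $\ddot U=-\nabla\cdot\dot{\mathbf V}$. The leading part of $\dot U$ has azimuthal number 2, so $(\ddot U|\ddot U)=4(\dot U|\dot U)+O(d^4)$. To order $d^2$,

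$$\begin{aligned}\frac{315}m(\Sigma_k|\Sigma_k)={}&I(252k_0^2+216k_0g+48g^2)-k_2Q(36k_0+24g)+4k_2^2\mathcal N\\&+d^2\left[(36k_0+12g+24k_2\omega)B-12k_2\omega^2B_{111}+6(I-2\omega B-N_{12})\right].\end{aligned}\tag{21}$$

The term $315\ell_b$ is half of (21) with $k=(2z,5,1)$.

For $\ell_c$, Eq. (12) gives $\partial_iV_j\partial_jV_i=\dot U^2+\frac12\Pi(Y_{12}^2-Y_{11}Y_{22})$. Integration by parts yields

$$\ell_c=\tfrac18d^2\mathcal E_0+\tfrac14d\,(\omega_2\mathcal E_1-\omega_1\mathcal E_2)-\Pi(\mathcal E_1+\mathcal E_2+\mathcal E_3).$$

Here $\pi m\,\mathcal E_0,\dots,\pi m\,\mathcal E_3$ are the integrals of $UY_{12}^2$, $U_1Y_2Y_{12}$, $U_2Y_1Y_{12}$ and $U_{12}Y_1Y_2$. Apply (16), noting that for $U_{12}$ the function $g_a$ is a surface layer. One obtains

$$\begin{aligned}315\mathcal E_0&=32\int A_{12}(b_1b_2A_{12}+6u_1+6u_2+8u_3)\,ds,\\315\mathcal E_1&=32\int(3A_1A_2+3u_2A_{12}-b_1b_2A_{12}^2)\,ds,\\315\mathcal E_3&=16\int(9A_1A_2-3B_3A_{12}+\mathcal D)\,ds,\end{aligned}$$

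with $\mathcal D=b_3[b_3A_{13}A_{23}-A_{12}(b_1A_{13}+b_2A_{23})]$. The integral $\mathcal E_2$ follows by exchanging 1 and 2.

All these integrals close. With $b_1A_{12}=A_2-B$ and $b_2A_{12}=A_1-B$, they reduce to

$$\begin{aligned}\alpha_1&\equiv\int A_1A_2\,ds=\tfrac12(u_1A_1+u_2A_2-u_3A_3),\\ \alpha_2&\equiv\int(A_1+A_2)B\,ds=2\alpha_1-\tfrac12B_3B+\omega_3(A_1A_2-2wB),\\ \int(A_1&-A_2)B\,ds=-\tfrac12dB^2,\qquad\int B^2ds=\tfrac13(\alpha_2-\omega B^2),\\ \int u_3&A_{12}\,ds=\tfrac12(B_1+B_2)B-\alpha_1,\qquad\int\mathcal D\,ds=\tfrac13(\alpha_1+\alpha_2+\alpha_3),\end{aligned}\tag{22}$$

where $\alpha_3=B(\omega_1B_{13}+\omega_2B_{23}-2B_3)-\omega_3B_{13}B_{23}$. Each identity is verified by replacing $\omega_i$ with $b_i$ on the right, differentiating in $s$, and using (10). The result is

$$315\ell_c=-\tfrac{16}3\Pi\,(70\alpha_1+4\omega B^2+\alpha_3)+d^2\left[16B(B_1+B_2-\omega B)-20(\alpha_1+\alpha_2)\right].\tag{23}$$

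### 3.3 Tensor equation

Equation (4) has a closed solution in all space. It is $\sigma=-4\operatorname{diag}(W_1,W_2,W_3)$, with

$$W_i=\mathcal W_i+W_i',\qquad\mathcal W_i=\int B_i(s)\,\varphi_2(s)\,ds,$$

$$W_1'=dR_1,\qquad W_2'=-dR_2,\qquad W_3'=d(R_1-R_2)-\Pi\varphi_2(0).\tag{24}$$

To prove this, note that a diagonal $\sigma$ has $G_{12}=2\partial_1\partial_2W_3$, and cyclically. At a point on the confocal ellipsoid $s_0$ one has $U_i=-2x_iA_i(s_0)$, with $s_0=0$ inside the star. Also

$$\frac{d}{ds}(A_1A_2)=-\frac{wB_3}{b_1b_2}.$$

Therefore

$$U_1U_2=4x_1x_2\int\frac{B_3\varphi_0}{b_1b_2}\,ds=\partial_1\partial_2\mathcal W_3 ,$$

and cyclically. Furthermore $4\pi\rho v_1v_2=-\Pi\,\partial_1\partial_2\varphi_2(0)$. By (13), the terms in $R_i$ supply $-\partial_i\dot V_j-\partial_j\dot V_i$. This proves the off-diagonal equations.

Both sides of (4) are divergence-free. The difference of their $ii$ components is therefore independent of $x_i$. Since it vanishes at infinity, it is zero.

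The same argument shows that $\mathcal W_i$ alone solves (4) with the divergence-free source

$$\mathcal T^0_{ij}=\frac1{4\pi}\left(U_iU_j-\tfrac12\delta_{ij}|\nabla U|^2\right)+\rho\,u_i\Big(1-\sum X_l\Big)\delta_{ij}.$$

The tensor contribution is the quadratic form

$$\ell_\sigma=-\frac1m\sum_i\int W_i\mathcal T_{ii}=-\frac1{2\pi m}\sum_{\rm cyclic}\int\partial_1W_2\,\partial_1W_3 .$$

I evaluate its three parts in turn, each multiplied by 315.

**The $\mathcal W\mathcal W$ part.** Let $\mathcal B_k=\int_0^sB_k\,ds'$. Equation (14) and integrations by parts give

$$-8\sum_{\rm perm}\int B_j\left(2\frac{d^2B_i}{ds^2}\mathcal B_k-\frac{d^3B_i}{ds^3}\int_0^s\mathcal B_k\right)ds=-48B_1B_2B_3+56\sum_{\rm cyclic}\int A_1A_2\mathcal B_3\,ds .$$

By the first identity in (22), the last sum equals $\int\sum u_i^2A_i\,ds$. Since $A_i=du_i/ds+w$, this part is

$$8B_1B_2B_3-112\mathcal H,\qquad\mathcal H=\int w\,(u_1u_2+u_2u_3+u_3u_1)\,ds .$$

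**The mixed part.** This is $-(630/m)\sum\int W_i'\mathcal T^0_{ii}$. By (15) and (16) it equals

$$8\Pi(6wh-\alpha_1)-24d^2BI-\frac{315\,d}{2\pi m}\int(U_1^2R_2-U_2^2R_1),$$

where

$$\frac{315}{\pi m}\int U_1^2R_2=8\int A_1(12I-5u_1)\,ds-16\omega_2\int A_1(A_2+2B)\,ds .$$

The difference is evaluated with (22) and two further identities:

$$\int A_iB_i\,ds=\tfrac12B_i^2,\qquad\int(u_1A_1-u_2A_2)\,ds=d(\alpha_2-\alpha_1).$$

**The $W'W'$ part.** By (15) this is $12d^2(N_{12}+2\omega B-\omega_1^2B_{112}-\omega_2^2B_{122})$.

Adding the three parts gives, to order $d^2$,

$$\begin{aligned}315\ell_\sigma={}&8B_1B_2B_3-112\mathcal H+8\Pi(6wh-\alpha_1)\\&+d^2\left[24hB+20\alpha_1-36\alpha_2-8\omega B^2+12(N_{12}+2\omega B-2\omega^2B_{111})\right].\end{aligned}\tag{25}$$

It remains to compute $\mathcal H$. Its integrand is $\frac14w[B_3(I+3u_3)-d^2B^2]$, and

$$\frac d{ds}\left[\tfrac12w\sqrt{b_1b_2}\,u_3(u_3+I)\right]=-\tfrac14w\sqrt{b_1b_2}\,(A_1+A_2)(I+3u_3).$$

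Hence

$$\mathcal H=\tfrac12w\sqrt\Pi\,h(h+I)+\delta\mathcal H,$$

$$\delta\mathcal H=\frac{d^2}4\int w\left[\frac{(I+3u_3)(2B-A_1)}{4b_1}-B^2\right]ds+O(d^4).\tag{26}$$

The last integral may be taken on the spheroid. Put $\xi^2=b_3/(b_1-b_3)$, $\varsigma=1+\xi^2$ and $\theta=\operatorname{arccot}\xi$. In units where $b_1-b_3=1$, and up to a common factor,

$$w\,ds=\frac{2\,d\xi}{\varsigma},\quad A_1=\theta-\frac\xi\varsigma,\quad B=\Big(1-\frac{3\varsigma}4\Big)\theta+\frac{3\xi}4-\frac\xi{2\varsigma},\quad I+3u_3=(8-6\varsigma)\theta+6\xi .$$

The primitive that vanishes at infinity is

$$\mathcal A=3\theta^3+\theta^2\xi\left(\frac2\varsigma+\frac{27}4-\frac{3\varsigma}8\right)+\theta\left(\frac{3\varsigma}4-\frac{15}{2\varsigma}-\frac5{16}\right)-\xi\left(\frac38+\frac{109}{16\varsigma}-\frac1{8\varsigma^2}\right).$$

At the bifurcation, where $\xi^2=\chi$,

$$\delta\mathcal H=-\frac{\varsigma^2\mathcal A\;q\omega^3}{8[(1+3\chi)\theta-3\xi]^3}=-0.48202\,q\omega^3 .\tag{27}$$

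### 3.4 Deformation of the surface

Let $n_i=x_i/a_i$, and displace the surface to $1-\mathbf n^2+f(\mathbf n)=0$. The Lagrangian changes by

$$\tfrac32m\,\big\langle f\Psi-\tfrac12f(h-K)f\big\rangle_{S^2},$$

where

$$Kf=\mathcal G[\rho\,\delta(1-\mathbf n^2)f],\qquad\Psi=2Uv^2+\tfrac14v^4-4\mathbf v\cdot\mathbf V+\mathcal G[\Sigma].$$

For a harmonic polynomial $f$ of degree $l$, Hobson's differentiation formula gives $Kf=(-2)^{-l}f(\partial_{\mathbf n})\Phi_l$. Inside the star this is a polynomial of degree $l$. Being symmetric, $K$ therefore preserves the degree of spherical harmonics. Since $\Psi$ is quartic, only $l=4$ contributes to $\ell_d$.

Let $r_i=\omega_i/b_i$, and let $\mathbb E_r$ be the Gaussian mean with variances $r_i$. Two standard identities are needed:

- for $f$ homogeneous of degree $2j$, $f(\partial)(\sum r_in_i^2)^j=2^jj!\,\mathbb E_r[f]$;
- for $f$ a quartic harmonic, $945\langle f\Psi\rangle_{S^2}=f(\partial)\Psi$.

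They give

$$315\ell_d=\tfrac14\,\psi^T\mathsf M^{-1}\psi,\qquad\mathsf M_{\alpha\beta}=h\,\mathbb E_1[f_\alpha f_\beta]-\int w\,\mathbb E_r[f_\alpha f_\beta]\,ds,\qquad\psi_\alpha=f_\alpha(\partial)\Psi .$$

To evaluate $\psi$, use (12), the surface value $U=z-v^2/2$, and

$$\mathcal G[\ddot U]=\pi\int s\left[\tfrac12d(\partial_2^2-\partial_1^2)\varphi_3+\tfrac14d^2\partial_1^2\partial_2^2\varphi_4\right]ds .$$

With $\hat f(r)=\mathbb E_r[f]$, $\mathsf T_i=1+2r_i\partial_{r_i}$ and $g=5h+\omega$, one finds

$$\begin{aligned}\psi=-6\hat f(\omega_1,\omega_2,0)+\int w\Big(&4g+\sum_{i\le2}\omega_ir_i(16\partial_{r_i}-2\mathsf T_i)\\&-d\,[(1-r_1)\mathsf T_1-(1-r_2)\mathsf T_2]-\frac{d^2s}{b_1b_2}\mathsf T_1\mathsf T_2\Big)\hat f\,ds .\end{aligned}\tag{28}$$

With $n_\perp^2=n_1^2+n_2^2$, take

$$f_0=\tfrac1{24}(8n_3^4-24n_3^2n_\perp^2+3n_\perp^4),\qquad f_2=\tfrac1{12}(n_1^2-n_2^2)(n_\perp^2-6n_3^2).$$

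For $D=\frac12(r_1+r_2)-r_3$ and $\Delta=\frac12(r_1-r_2)$, one has $\hat f_0=D^2+\frac12\Delta^2$ and $\hat f_2=D\Delta$. The $\cos4\phi$ harmonic contributes only at order $q^2$. Write $\mathsf M_{00}=\frac{35}3(h-K_0)$. To order $q$,

$$315\ell_d=\frac3{140}\frac{\psi_0^2}{h-K_0}+\frac{(\psi_2-\mathsf M_{02}\psi_0/\mathsf M_{00})^2}{4\mathsf M_{22}} .\tag{29}$$

**The spheroid.** Put

$$\mathcal P=35r_3^4-60r_3^3r+78r_3^2r^2-36r_3r^3+18r^4 .$$

Equations (17) and (28) give

$$\begin{aligned}\{D^2\}&=\tfrac1{24}[(9+35\chi)\omega_M-28h],\\ K_0&=\tfrac1{35}\{\mathcal P\}=\tfrac18(3+30\chi+35\chi^2)\{D^2\},\\ \psi_0&=-6\omega^2+4g\{D^2\}+\omega\{32rD-4rD^2-8r^2D\},\\ \{32rD-4rD^2-8r^2D\}&=\tfrac13(35\chi-13)h+\tfrac1{12}(99+20\chi-175\chi^2)\omega_M .\end{aligned}\tag{30}$$

At the bifurcation, in units $\omega=1$, these give $\psi_0=2.868518$ and $h-K_0=0.533083$.

**The triaxial correction.** Put $\bar r=1-r$. Then $r_{1,2}=r\pm\eta r\bar r-qr^2\bar r$, and $w$ acquires the factor $1+qr^2/2$, up to normalization. Expanding (28) and $\mathsf M$, and evaluating with (17) at the bifurcation, gives

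$$\begin{aligned}\delta\psi_0/q={}&-3+2g\{r^2(D^2+\bar r^2-4D\bar r)\}+\{(2r-4r^2+3r^3)(16-4r-2D)D\}\\&+\{2r^2\bar r\,[16-31r+9r^2+(12r-8)D]-4r\bar r(2D+r)\}=-2.10921,\\ \delta K_0/q={}&\tfrac1{35}\{\tfrac12r^2\mathcal P-r^2\bar r\,\partial_r\mathcal P+r^2\bar r^2(39r_3^2-54rr_3+54r^2)\}=0.066097,\\ \psi_2/\eta={}&-6+4(g-1)\{r\bar rD\}+2\{r^2\bar r(8-2r-4D)+r(2-r)(8-2r)D\}=3.21269,\\ \mathsf M_{02}/\eta={}&-\{r\bar r(10r^3-14r^2r_3+19rr_3^2-5r_3^3)\}=-0.674047,\\ \mathsf M_{22}={}&\tfrac73h-\{\tfrac43r^4-2r^3r_3+3r^2r_3^2\}=1.184506 .\end{aligned}$$

The same variation changes $h$ by $\frac q2\{r^2r_3\}=0.244640\,q$, and $\omega_M$ by $\frac q2\{r^2-3r^2r_3\}=-0.294651\,q$. When (30) is written with the actual $h$ and $\omega_M$ of the triaxial figure, the effect of these changes on the moments must be subtracted. The remaining corrections are $12.33659\,q$ to $\psi_0$ and $2.200164\,q$ to $K_0$.

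The two terms of (29) then contribute $4.2101\,q$ and $2.6204\,q$. Thus

$$315\ell_d=\frac3{140}\frac{\psi_0^2}{h-K_0}+6.8305\,q\omega^3,\tag{31}$$

with $\psi_0$ and $K_0$ given by (30) at $\omega_M=\omega$.

### 3.5 The 2PN function

On both Newtonian sequences, (10) gives for $i=1,2$

$$B_{i3}=\frac{\omega_i}{2(\omega_i-\omega_3)},\qquad N_{i3}=h-\omega_3B_{i3},\qquad N_{12}=h+n,\qquad B=\frac12-\frac n\omega,$$

$$3N_{ii}=h+\tfrac32\omega_i+\omega_3B_{i3}-n .$$

Here $n=0$ on the Jacobi sequence, and $n=(3+\chi)\omega/8-h/2$ on the Maclaurin sequence.

The quantities $\mathcal N$, $\mathcal V$ and $4\omega B^2+\alpha_3$ have zero derivative with respect to $n$ at the bifurcation. The Maclaurin expression for $n$ may therefore be used on both sequences to order $q$. Taking the coefficients of $q$ at the bifurcation,

$$\begin{aligned}\mathcal N&=4h\omega^2+(3+\chi)\omega^3+(9+\chi-\chi^2+\chi^3)\,q\omega^3,\\ \mathcal V&=4h^2\omega+(3-\chi)h\omega^2+\tfrac18(9+6\chi+5\chi^2)\omega^3+(6+\tfrac32\chi-\chi^2+\tfrac53\chi^4)\,q\omega^3,\\16\Pi(4\omega B^2+\alpha_3)&=-\omega[4h+(1-\chi)\omega]^2-4\chi(1+\chi)\omega^3+[16+4\chi(1+\chi)(1-\chi^2)]\,q\omega^3 .\end{aligned}$$

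In terms multiplied by $d^2=4q\omega^2$, the bifurcation values suffice:

$$B=\tfrac12,\quad N_{12}=h,\quad\omega B_{111}=\tfrac1{12}(3-\chi^2),\quad\alpha_1=0.763879\,\omega,\quad\alpha_2=0.576415\,\omega .$$

Inserting these expressions in (7), (20), (21), (23) and (25) gives Table 1.

**Table 1.** Coefficients of the contributions to $\mathcal F_2$.

| | $h^3$ | $h^2\omega$ | $h\omega^2$ | $\omega^3$ | $q\omega^3$ |
|---|---|---|---|---|---|
| $315\ell_a$ | $1880$ | $4064$ | $1760-8\chi$ | $197-2\chi+5\chi^2$ | $-1830.491$ |
| $315\ell_b$ | $14328$ | $15816$ | $5780$ | $702+2\chi$ | $157.640$ |
| $315\ell_c$ | $0$ | $(560/\chi-544)/3$ | $-(1112+8\chi)/3$ | $(2\chi+5\chi^2)/3-93$ | $12.163$ |
| $315\ell_\sigma$ | $-272-112/\chi$ | $-64$ | $8$ | $0$ | $154.947$ |
| $315\ell_s$ | $-15909.6$ | $-19479.6$ | $-7387.8$ | $-875.7$ | $1686.917$ |

The terminating decimals in the first four columns are exact. Adding (31),

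$$\begin{aligned}\mathcal F_2={}&\left(\frac{132}5-\frac{112}\chi\right)h^3+\left(\frac{2326}{15}+\frac{560}{3\chi}\right)h^2\omega-\left(\frac{3157}{15}+\frac{32\chi}3\right)h\omega^2\\&+\left(\frac{20\chi^2+2\chi}3-\frac{697}{10}\right)\omega^3+\frac3{140}\frac{\psi_0^2}{h-K_0}+188.007\,q\omega^3 .\end{aligned}\tag{32}$$

### 3.6 Validation

At $q=0$, Eq. (32) holds along the whole Maclaurin sequence, except at the zero of $h-K_0$. It can be tested at both ends.

**Static star.** For $\omega\to0$ one has $\chi\omega\to4h/5$ and $h\to h_0=M_B/2a_0$. Equation (8) becomes

$$M/M_B=1-\tfrac65h_0-\tfrac6{35}h_0^2-\tfrac{44}{525}h_0^3 .$$

This is the expansion of the interior Schwarzschild solution.

**Slow rotation.** Let $M_s$ and $R_s$ be the mass and areal radius of the static star, and $C=M_s/R_s$. The terms linear in $\omega$ at fixed $I=3h_0$ give

$$J/\Omega=\tfrac25M_Ba_0^2\left(1-\tfrac27h_0-\tfrac{26}{105}h_0^2\right)=\tfrac25M_sR_s^2\left(1+\tfrac67C+\tfrac{106}{105}C^2\right).$$

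This agrees with Chan et al. (2015).

**Disc.** For $\chi\to0$ one has $h\to0$ and $h^2/\chi\to4\omega^2/\pi^2$, with $\omega=(3\pi M_B\Omega/4)^{2/3}$. Equation (32) gives $\mathcal F_2/\omega^3=2240/(3\pi^2)-697/10-15/7$. The 1PN change of $\lambda$ adds $-27/7$. Therefore

$$\frac F{M_B}=\frac35\omega-\frac1{10}\omega^2+\left(\frac{64}{27\pi^2}-\frac{757}{3150}\right)\omega^3 .$$

With $\partial F/\partial M_B=1-e^{-z}$ this is equivalent to

$$\Omega M_B=\frac4{3\pi}z^{3/2}\left[1-\frac25z+\left(\frac{41}{35}-\frac{32}{3\pi^2}\right)z^2\right].$$

This is the expansion of the exact rigidly rotating disc of dust (Neugebauer & Meinel 1995; Meinel et al. 2008).

**Lorentz invariance.** These limits do not test the time derivatives in (6). To test them, replace the rotation by a uniform translation of a sphere. The terms $\ell_a$, $\ell_b$, $\ell_c$, $\ell_\sigma$ and $\ell_s$ then contribute $(-888+1204-68-76-175)/35=-3/35$ to the coefficient of $h_0^2v^2$. This is the value required by $F=M_B-M_s\sqrt{1-v^2}$.

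## 4. Results for homogeneous stars

The derivatives needed in (9) follow from homogeneity and from

$$a_j\frac{\partial I}{\partial a_j}=I-u_j,\qquad a_j\frac{\partial h}{\partial a_j}=h-N_{j3}\quad(j=1,2).$$

At $q=0$ and fixed $\Omega$ they are

$$\begin{aligned}\partial_\lambda(I,h,\chi,\omega)&=\big(-\omega_M,\ 3\chi\omega_M-4h,\ -6\chi(1+\chi),\ 2\omega\big),\\ \partial_q(I,h,\chi,\omega)&=\big(-\tfrac14\omega_J,\ \tfrac1{16}\chi[4h-(3+5\chi)\omega_M],\ -\tfrac12\chi(1+\chi),\ \tfrac12\omega\big),\end{aligned}\tag{33}$$

with $I=3h+\omega_M$. Put $\Lambda=\partial_\lambda\mathcal F_1$ and $\Gamma=\partial_q\mathcal F_1$. The conditions (9) become

$$\omega-\omega_M+\frac\Lambda{14}+\frac{\partial_\lambda\mathcal F_2}{126}=0,\qquad\omega-\omega_J+\frac{2\Gamma}7+\frac{2\,\partial_q\mathcal F_2}{63}=0 .\tag{34}$$

Choose $\epsilon$ to be the value of $\omega$ at the Newtonian bifurcation. Since $M_B/a_0=C+\frac25C^2+\dots$,

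$$\epsilon=\frac34\frac{\Omega_0^2}{\pi\rho}\left(\frac{1+\chi}\chi\right)^{1/3}\frac{M_B}{a_0}=0.402307\left(C+\tfrac25C^2+\dots\right).\tag{35}$$

Let a prime denote $d/d\lambda$ at fixed $\omega$. At the Newtonian bifurcation, with potentials in units of $\epsilon$, Eqs. (19) and (33) give

$$\begin{aligned}\omega_M'&=8-6\chi,&\omega_M''&=108\chi^2+12\chi-44,\\ \omega_J'&=3\chi^2-1,&\omega_J''&=1+27\chi-33\chi^2-63\chi^3,\\ \Lambda&=18\chi-42,&\Gamma&=-12-\tfrac12\chi-\tfrac52\chi^2,\\ \Lambda'&=\tfrac{440}3-126\chi-294\chi^2,&\Gamma'&=\tfrac1{12}(531\chi^3+129\chi^2-57\chi-175),\\ \partial_\omega\Lambda&=29\chi-\tfrac{145}3,&\partial_\omega\Gamma&=-\tfrac{65}6-\tfrac14\chi-\tfrac{15}4\chi^2 .\end{aligned}$$

Write $\lambda=\lambda_0+\lambda_1\epsilon+\lambda_2\epsilon^2$ and $\omega=\epsilon(1+\varpi_1\epsilon+\varpi_2\epsilon^2)$. At each order (34) is a linear system with determinant $\omega_M'-\omega_J'=3(1-\chi)(3+\chi)\ne0$. The solution is therefore unique.

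At first order,

$$\lambda_1=\frac{3+10\chi+5\chi^2}{21(1-\chi)(3+\chi)}=0.263944,\qquad\varpi_1=2\lambda_1+\frac{69+14\chi+\chi^2}{7(3+\chi)}=3.636236 .$$

At second order,

$$\begin{aligned}\varpi_2-\omega_M'\lambda_2&=\tfrac12\omega_M''\lambda_1^2-\tfrac1{14}(\Lambda'\lambda_1+\varpi_1\partial_\omega\Lambda)-\tfrac1{126}\partial_\lambda\mathcal F_2=8.279248-\tfrac1{126}\partial_\lambda\mathcal F_2,\\ \varpi_2-\omega_J'\lambda_2&=\tfrac12\omega_J''\lambda_1^2-\tfrac27(\Gamma'\lambda_1+\varpi_1\partial_\omega\Gamma)-\tfrac2{63}\partial_q\mathcal F_2=12.950788-\tfrac2{63}\partial_q\mathcal F_2 .\end{aligned}\tag{36}$$

The derivatives of (32) and the solution of (36) are listed in Table 2.

**Table 2.** Values at the bifurcation. The derivatives in $h$, $\chi$ and $\omega$ are partial derivatives. Those in $\lambda$ and $q$ are total derivatives formed with (33). The IWM row is derived below.

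| | $\mathcal F_2$ | $\partial_h$ | $\partial_\chi$ | $\partial_\omega$ | $\partial_\lambda$ | $\partial_q$ | $\lambda_2$ | $\varpi_2$ |
|---|---|---|---|---|---|---|---|---|
| GR | 13.108 | 243.083 | −249.379 | −174.232 | 337.133 | 181.898 | 0.3070 | 7.1127 |
| IWM | 3.169 | 452.979 | −539.786 | −388.453 | 851.364 | −34.655 | 2.4460 | 13.5448 |

I use the gauge-invariant definitions of Gondek-Rosińska & Gourgoulhon (2002),

$$T=\tfrac12\Omega J=\omega\,\partial_\omega F,\qquad|W|=T+M_B-M=F-T .$$

With $\Omega^2/\Omega_0^2=(\omega/\epsilon)\,e^{-2(\lambda-\lambda_0)}$, Eq. (8) gives

$$\begin{aligned}\Omega^2/\Omega_0^2&=1+3.10835\,\epsilon+4.7184\,\epsilon^2,\\5T/(M_B\epsilon)&=1+2.76618\,\epsilon+0.9745\,\epsilon^2,\\5|W|/(M_B\epsilon)&=\tfrac12(13+3\chi)\left(1+0.10380\,\epsilon+0.1995\,\epsilon^2\right).\end{aligned}\tag{37}$$

Substituting (35) yields the main result. **A rigidly rotating homogeneous star in general relativity breaks its axial symmetry at**

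$$\boxed{\begin{aligned}(T/|W|)_{\rm crit}&=0.137528+0.14731\,C+0.0700\,C^2+\dots\\ \Omega^2_{\rm crit}/\pi\rho&=0.374230+0.46798\,C+0.4730\,C^2+\dots\end{aligned}}\tag{38}$$

Both relativistic corrections raise the threshold. This establishes the stabilizing trend found by BFG, for homogeneous stars, at every order before radiation reaction.

The influence of the tensor part is isolated by repeating the calculation with a conformally flat metric, $\sigma_{ij}=\sigma\delta_{ij}$. A change of post-Newtonian slicing disturbs conformal flatness only at order $\epsilon^3$. The restricted problem therefore reproduces the IWM approximation through 2PN order.

Only $\ell_\sigma$ changes. The restricted Lagrangian is $\int(|\nabla\sigma|^2/32\pi+\sigma\mathcal T/2)$, with $\mathcal T=\mathcal T_{ii}$. Its stationary value is $-\frac12(\mathcal T|\mathcal T)$. The trace is

$$\mathcal T=\Sigma_k-\frac{\nabla^2(U^2)}{16\pi},\qquad k=\left(-\tfrac12z,\tfrac52,\tfrac54\right).$$

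Equations (11), (21) and (22) then give

$$\begin{aligned}\frac{315}m(\mathcal T|\mathcal T)&=\frac{315}m(\Sigma_k|\Sigma_k)+315\left[\big\langle\tfrac12U^2(v^2+3P)-\tfrac16U^3\big\rangle+\tfrac1{16}d^2\mathcal E_0\right]\\&=544h^3+408h^2\omega+81h\omega^2+\tfrac14(43+25\chi)\omega^3+107.335\,q\omega^3 .\end{aligned}$$

Therefore

$$\mathcal F_2-\mathcal F_2^{\rm IWM}=-\frac{112}\chi h^3+140h^2\omega+\frac{97}2h\omega^2+\frac{43+25\chi}8\omega^3+208.615\,q\omega^3 .\tag{39}$$

This difference vanishes for a static sphere, as it must. It gives the second row of Table 2. The three $\epsilon^2$ coefficients in (37) become $6.8725$, $4.0063$ and $0.0571$. Hence

$$\begin{aligned}(T/|W|)^{\rm IWM}_{\rm crit}&=0.137528+0.14731\,C+0.1407\,C^2+\dots\\ (\Omega^2_{\rm crit}/\pi\rho)^{\rm IWM}&=0.374230+0.46798\,C+0.6035\,C^2+\dots\end{aligned}\tag{40}$$

The departure from conformal flatness thus favours the symmetry breaking and lowers the critical $T/|W|$ by $0.0707\,C^2$. At $C=0.2$ the truncated series give $0.1698$ in general relativity and $0.1726$ in the IWM approximation. The sign agrees with the remark of Luo et al. (2024).

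BFG found almost no change on imposing conformal flatness. Both calculations compared there had an axisymmetric conformal metric, so neither contained the non-axisymmetric part of (24).

Published numerical values concern other approximations or equations of state, and allow only rough comparisons. For IWM polytropes of index $0.3$, Huang et al. (2008) find that the threshold rises from $0.134$ to about $0.169$ between the Newtonian limit and $C=0.2$. Equation (40) gives the same rise, $0.035$. Gondek-Rosińska & Gourgoulhon (2002) report a rise of 30% at $C=0.275$, where (38) gives 33%.

## 5. Conclusion

The threshold of the viscosity driven bar mode of a homogeneous star has been obtained through 2PN order, with all components of the metric and the deformation of the surface included. The calculation rests on the diagonal solution (24) for the tensor part and on the identities (22) and (26), which put the non-linear field integrals in closed form.

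The inhibition found by BFG persists at 2PN order. The tensor part works against it and removes half of the 2PN term of $T/|W|$ predicted by conformal flatness. At $C=0.2$ this changes the threshold by between one and two per cent.

The result is limited to constant density, so it does not determine the critical adiabatic index of polytropes. No bound on the higher post-Newtonian terms is given. Equations (38) and (40) provide exact weak-field coefficients against which codes for compressible or strongly relativistic triaxial stars can be tested.
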